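\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Trigonometric wave operators]
{Trigonometric wave operators and Calogero-Moser matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 37K10}
\keywords{KP hierarchy, Darboux transformations, Calogero-Moser spaces}

\begin{abstract}
We give a short, self-contained proof of the theorem of Haine, Horozov and
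Iliev that the trigonometric Grassmannian is the union of the trigonometric
Calogero-Moser spaces. The two matrices are obtained from the wave operator,
as shift operators on an explicit vector space. Wilson's theorem on the adelic
Grassmannian is not used.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 1
\section{Introduction}
Each space $V$ of the rational Grassmannian $Gr^{rat}$ gives a solution of the
Kadomtsev-Petviashvili (KP) hierarchy, and is encoded by its stationary wave
function $\psi_V(x,z)$. Wilson \cite{W1,W2} studied the spaces for which
$e^{-xz}\psi_V(x,z)$ is rational in $x$ and tends to $1$ at infinity. They form
the adelic Grassmannian $Gr^{ad}$, and he proved that they are classified by
the pairs of square matrices with $\mathrm{rank}([X,Z]+I)=1$.

Asking for rationality in $e^x$ instead leads to the trigonometric Grassmannian
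$Gr^{trig}$, and to the spaces
\begin{multline}\label{1.1}
C_N^{trig}=\big\{(X,Z)\in GL(N,\C)\times gl(N,\C):\\
\mathrm{rank}(XZX^{-1}-Z+I)=1\big\}/GL(N,\C),
\end{multline}
where the group acts by conjugation and $C_0^{trig}$ is a point. After work of
Haine \cite{Ha} on the generic case, Haine, Horozov and Iliev
\cite[Theorem 4.4]{HHI} showed that $Gr^{trig}$ is in bijection with the
disjoint union of the $C_N^{trig}$, through the formulas
\begin{align}
\tau_V(t)&=\det\Big\{I-X\exp\sum_{k\geq1}t_k\big((Z-I)^k-Z^k\big)\Big\},
\label{1.2}\\
\psi_V(x,z)&=e^{xz}\det\big\{I-X(e^xI-X)^{-1}(zI-Z)^{-1}\big\}.\label{1.3}
\end{align}
Their argument passes to $Gr^{ad}$ by a bispectral map and the discrete KP
hierarchy \cite{HI}, and then takes the matrices from Wilson's theorem.

The purpose of this note is to prove the same result, Theorem \ref{main} below,
by linear algebra. Write $y=e^x$ and $\psi_V=We^{xz}$, with $W$ a
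pseudo-differential operator. Let $\cL$ be the span of the products
$a(y)b(\partial)$, and $\cR$ the span of the products $b(\partial)a(y)$, where
$a$ and $b$ are rational functions vanishing at infinity and $a$ is regular at
$0$. The definition of $Gr^{trig}$ says just that $W\in1+\cL$ and
$W^{-1}\in1+\cR$. The matrices act on
\begin{equation}\label{1.4}
E_W=\cL\cap\cR W,
\end{equation}
as the multiplications by $y$ and by $\partial+1$, each corrected by removing a
leading term. The rank one condition is a short computation. Each of the two
operators preserves denominators in one of the two orderings, and together with
a trace this shows that $E_W$ is finite-dimensional. Apart from the definitions
of the wave function and the tau-function, recalled in Section 2, nothing is
taken from the literature.

Several ingredients have antecedents. The determinant computations of Section 2
follow \cite{W2} and \cite{Ha}, and Kasman and Gekhtman \cite{KG} proved that
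\eqref{1.2} is a KP tau-function, see also \cite{BFH}. Excluding invariant
subspaces by a trace is a device from \cite{W2}, and realizing a rational
function by a backward shift is classical in linear systems theory \cite{F}.
Calogero-Moser matrices have been attached to ideals of rings of differential
operators, and to points of the adelic Grassmannian, by homological and
representation-theoretic methods \cite{BW,BGK,BN,BC2}. Closest in spirit to our
construction are the papers of Berest and Wilson \cite{BW} and of Berest and
Chalykh \cite{BC1} on the Weyl algebra, which compare two realizations of an
ideal, one adapted to each generator. The rational analogue of $W$ occurs in
\cite{BC1}, and a formula for its inverse is in \cite[Lemma 4.1]{CS}. What we
add is the space \eqref{1.4} and the argument of Section 4, which we have not
found elsewhere.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 2
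\section{The rational Grassmannian}
We first fix the standard notation \cite{SW,W1}. A subspace $V\subset\C(z)$
belongs to $Gr^{rat}$ if there are monic polynomials $f$ and $g$ such that
\begin{equation*}
g\,\C[z]\subset V\subset f^{-1}\C[z],\qquad
\dim\big(f^{-1}\C[z]/V\big)=\deg f.
\end{equation*}
Let $\cH$ be the space of entire functions and put $\overline V=V+g\cH$. Then
$f\overline V$ is cut out in $\cH$ by $K=\deg f$ independent conditions
$c_1,\ldots,c_K$, which are linear combinations of derivatives at the zeros of
$fg$. For $t=(t_1,t_2,\ldots)$ with finitely many nonzero entries, put
$\xi(t,z)=\sum t_kz^k$. For generic $t_1$, there is exactly one element of
$\overline V$ of the form $e^{\xi(t,z)}(1+r(z))$, with $r$ rational and
vanishing at infinity. This is the wave function $\psi_V(t,z)$, and its value at
$t=(x,0,0,\ldots)$ is the stationary wave function $\psi_V(x,z)$. The
tau-function is defined, up to a constant factor, by Sato's formula
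\begin{equation}\label{2.1}
\psi_V(t,z)=e^{\xi(t,z)}\,\frac{\tau_V(t-[z^{-1}])}{\tau_V(t)},\qquad
[z^{-1}]=\Big(\frac1z,\frac1{2z^2},\frac1{3z^3},\ldots\Big).
\end{equation}
We shall use two immediate consequences of these definitions.
\begin{itemize}
\item[(a)] The stationary wave function determines $V$. Indeed,
$f(z)\psi_V(x,z)=Pe^{xz}$ for a monic differential operator $P$ of order $K$,
and the functions $c_i(e^{xz})$ form a basis of $\ker P$. So $P$ determines the
span of the $c_i$.
\item[(b)] For $s\in\C$, the conditions $c_i(e^{sz}\,\cdot\,)$ define a space of
$Gr^{rat}$ with wave function $e^{-sz}\psi_V(t_1+s,t_2,\ldots,z)$.
\end{itemize}

The rank condition in \eqref{1.1} is equivalent to
\begin{equation}\label{2.2}
XZ-ZX+X=vw
\end{equation}
for a column vector $v$ and a row vector $w$. (The rank cannot be zero when
$N>0$, because $XZX^{-1}-Z+I$ has trace $N$.)

\begin{proposition}\label{tau}
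If \eqref{2.2} holds, there is a space $V\in Gr^{rat}$ with tau-function
\eqref{1.2}. Its stationary wave function is \eqref{1.3}, and also equals
\begin{equation}\label{2.3}
\psi_V(x,z)=e^{xz}\big\{1-w(zI-Z)^{-1}(e^xI-X)^{-1}v\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $T=(zI-Z)^{-1}$ and $R=((z+1)I-Z)^{-1}$, so that \eqref{2.2} reads
\begin{equation}\label{2.4}
R^{-1}X=XT^{-1}+vw.
\end{equation}
Put also $\gamma(z)=e^{\xi(t,z)}$ and $Y=\gamma(Z)\gamma(Z-I)^{-1}$. The right
side of \eqref{1.2} is $\tau(t)=\det(I-XY^{-1})$, and the substitution
$t\to t-[z^{-1}]$ multiplies $Y^{-1}$ by $TR^{-1}=I+T$. By \eqref{2.4},
\begin{align*}
\tau(t-[z^{-1}])&=\det(I-R^{-1}XY^{-1}T)=\det(I-XY^{-1}-vwY^{-1}T)\\
&=\tau(t)\,(1-wTm),\qquad\text{where } m=(Y-X)^{-1}v.
\end{align*}
At $t=(x,0,\ldots)$ we have $Y=e^xI$. There the function
$\psi=\gamma(z)(1-wTm)$ equals \eqref{2.3}, and it equals \eqref{1.3} because
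$\tau(t-[z^{-1}])=\det(I-XY^{-1}-XY^{-1}T)$. It remains to find $V$ with
$\psi_V(t,z)=\psi$.

Multiplying $X$ and $v$ by $e^{-s}$ changes $\tau$ by a translation of $t_1$.
By (b), we may therefore assume that $I-X$ is invertible. For $\phi\in\cH$ put
\begin{equation*}
\chi_\phi(z)=\phi(z)-wT(I-X)^{-1}\phi(Z-I)v,
\end{equation*}
and let $V=\{\chi_\phi:\phi\in\C[z]\}$, $f(z)=\det(zI-Z)$, $g(z)=f(z+1)$. Since
$g(Z-I)=0$, we have $\chi_\phi=\phi$ on $g\cH$. In $f^{-1}\C[z]$, the space $V$
is a complement of the $N$-dimensional space of functions vanishing at infinity.
Hence $V\in Gr^{rat}$ and $\overline V=\{\chi_\phi:\phi\in\cH\}$.

Now $\psi=\phi-wT\gamma(Z)m$, where
$\phi=\gamma(z)-w\big(\gamma(z)I-\gamma(Z)\big)Tm$ is entire. We integrate over
a large circle, using that $(\psi-\phi)R=O(z^{-2})$ and that $RvwT=XT-RX$ by
\eqref{2.4}:
\begin{align*}
\phi(Z-I)v&=\frac1{2\pi i}\oint\psi Rv\,dz
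=\frac1{2\pi i}\oint\gamma(z)\,(Rv+RXm-XTm)\,dz\\
&=\gamma(Z-I)(v+Xm)-X\gamma(Z)m=(I-X)\gamma(Z)m.
\end{align*}
The last step uses $v+Xm=Ym$. Thus $\psi=\chi_\phi\in\overline V$, and $\psi$ is
the wave function of $V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 3
\section{The trigonometric Grassmannian}
From now on $y=e^x$ and $\partial=\partial/\partial x=y\,\partial/\partial y$.
The following definition is that of \cite[Section 3]{HHI}.

\begin{definition}
A function $\psi(x,z)$ is a trigonometric Darboux transform of $e^{xz}$ if
\begin{equation}\label{3.1}
f(z)\psi=Pe^{xz},\qquad Q\psi=g(z)e^{xz},
\end{equation}
for monic polynomials $f,g$ and monic operators $P,Q\in\C(y)[\partial]$, with
$\mathrm{ord}\,P=\deg f$. It is normalized if $e^{-xz}\psi\to1$ as
$y\to\infty$. The Grassmannian $Gr^{trig}$ consists of the spaces
$V\in Gr^{rat}$ for which $\psi_V(x,z)$ is a normalized trigonometric Darboux
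transform.
\end{definition}

We restate this in the ring $\C(y)((\partial^{-1}))$ of formal
pseudo-differential operators. Let $A$ be the space of rational functions of $y$
that vanish at $\infty$ and are regular at $0$. Let $B$ be the space of rational
functions of $\partial$ that vanish at $\infty$, expanded in powers of
$\partial^{-1}$. Put
\begin{equation*}
\cL=\mathrm{span}\{ab:a\in A,\ b\in B\},\qquad
\cR=\mathrm{span}\{ba:a\in A,\ b\in B\}.
\end{equation*}
An operator $F=\sum a_i(y)b_i(\partial)\in\cL$ is determined by its symbol
$F(y,z)=\sum a_i(y)b_i(z)$, and $Fe^{xz}=F(y,z)e^{xz}$.

The space $A$ is closed under products and under $y\,\partial/\partial y$. Hence
the operators with coefficients in $\C+A$ form a ring, on which evaluation of
the coefficients at $y=\infty$ is a homomorphism $\varepsilon$. It vanishes on
$\cL$ and $\cR$, and is the identity on $\C+B$. From $yA\subset\C+A$,
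$\partial B\subset\C+B$ and $y\,b(\partial)=b(\partial-1)\,y$ we get
\begin{equation}\label{3.2}
y\cL\subset\cL+B,\quad y\cR\subset\cR+B,\quad \partial\cL\subset\cL+A.
\end{equation}
Clearly also $A\cL\subset\cL$ and $B\cR\subset\cR$. We call an operator $W$
\emph{admissible} if
\begin{equation*}
W\in1+\cL\quad\text{and}\quad W^{-1}\in1+\cR.
\end{equation*}

\begin{lemma}\label{adm}
The normalized trigonometric Darboux transforms of $e^{xz}$ are exactly the
functions $We^{xz}$ with $W$ admissible.
\end{lemma}

\begin{proof}
If $W$ is admissible, choose monic $f$ and $g$ which clear the denominators in
$\partial$ of $W$ and $W^{-1}$. Then $P=Wf(\partial)$ and $Q=g(\partial)W^{-1}$
satisfy \eqref{3.1} with $\psi=We^{xz}$, and $\psi$ is normalized.

Conversely, \eqref{3.1} gives $QP=g(\partial)f(\partial)$. Expand $P$ and $Q$ in
powers of $y$ at $y=0$, with lowest terms $y^pP_0(\partial)$ and
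$y^qQ_0(\partial)$. We have $p,q\leq0$, since $P$ and $Q$ are monic. The lowest
term of $QP$ is $y^{p+q}Q_0(\partial+p)P_0(\partial)$, so $p+q=0$, and $p=q=0$.
The same argument applies at $y=\infty$. Thus $P$ and $Q$ have coefficients in
$\C+A$. The normalization says that $\varepsilon(P)=f(\partial)$, and then
$\varepsilon(Q)=g(\partial)$. Therefore
\begin{equation*}
P=f(\partial)+\sum_{i<\deg f}a_i\,\partial^i,\qquad
Q=g(\partial)+\sum_{j<\deg g}\partial^j\,\tilde a_j,
\end{equation*}
with $a_i,\tilde a_j\in A$. So $W=Pf(\partial)^{-1}$ lies in $1+\cL$, and its
inverse $g(\partial)^{-1}Q$ lies in $1+\cR$.
\end{proof}

In \cite{HHI} the normalization is also written as $f(z)=\prod(z-\mu_i)$, where
$x^{k_i}e^{\mu_ix}$ are the distinct leading terms, as $x\to+\infty$, of a
suitable basis of $\ker P$. This is the same condition, because $\varepsilon(P)$
annihilates these $\deg f$ independent functions.

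%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 4
\section{Shift operators and Calogero-Moser matrices}
For $F\in\cL$, let $\alpha(F)\in A$ be the coefficient of $\partial^{-1}$ in
$F$, and let $\beta(F)=\varepsilon(yF)\in B$ be the coefficient of $y^{-1}$ at
$y=\infty$. Let $\bw(F)\in\C$ be the coefficient of $y^{-1}\partial^{-1}$. Given
an admissible $W$, we define
\begin{equation*}
E=E_W=\{F\in\cL:FW^{-1}\in\cR\},\qquad \bv=1-W,
\end{equation*}
and, for $F\in E$,
\begin{equation}\label{4.1}
\bX F=yF-\beta(F),\qquad \bZ F=(\partial+1)F-\alpha(F)W.
\end{equation}
Note that $\bv\in E$, since $\bv W^{-1}=W^{-1}-1$. Recall that a linear map is
locally finite if every vector lies in a finite-dimensional invariant subspace.

\begin{lemma}\label{shift}
The maps $\bX$ and $\bZ$ send $E$ to $E$ and are locally finite, and $\bX$ is
injective. For $F\in E$,
\begin{gather}
\beta(\bZ F)=\partial\beta(F)-\bw(F),\label{4.2}\\
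(\bX\bZ-\bZ\bX+\bX)F=\bw(F)\,\bv.\label{4.3}
\end{gather}
\end{lemma}

\begin{proof}
Write $F=\sum a_ib_i$ and $G=FW^{-1}=\sum\tilde b_j\tilde a_j$, with
$a_i,\tilde a_j\in A$ and $b_i,\tilde b_j\in B$. The coefficient of
$\partial^{-1}$ in $G$ is again $\alpha(F)$. Let $h_-=h-h(\infty)$ for a
rational function $h$ regular at infinity. Then
\begin{equation}\label{4.4}
\bX F=\sum(ya_i)_-\,b_i\in\cL,\qquad
(\bZ F)W^{-1}=\sum\big((\partial+1)\tilde b_j\big)_-\,\tilde a_j\in\cR.
\end{equation}
By \eqref{3.2}, the operator $(\bX F)W^{-1}=yG-\beta(F)W^{-1}$ lies in $\cR+B$.
It is killed by $\varepsilon$, so it lies in $\cR$. Likewise $\bZ F$ lies in
$\cL+A$ and has no term of order zero, so it lies in $\cL$. Hence $\bX$ and
$\bZ$ preserve $E$.

The maps $a\mapsto(ya)_-$ and $b\mapsto((\partial+1)b)_-$ preserve the
finite-dimensional space of proper fractions with any given denominator. By
\eqref{4.4}, $\bX$ and $\bZ$ are locally finite. If $\bX F=0$, then
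$F=y^{-1}\beta(F)$, and $F=0$ because $F$ is regular at $y=0$.

Finally, $\alpha(\bX F)=y\alpha(F)-\bw(F)$ and $(\partial+1)y=y(\partial+2)$, so
\begin{align*}
\bX\bZ F&=y(\partial+1)F-y\alpha(F)W-\beta(\bZ F),\\
\bZ\bX F&=y(\partial+2)F-(\partial+1)\beta(F)-y\alpha(F)W+\bw(F)W.
\end{align*}
It follows that
\begin{equation*}
(\bX\bZ-\bZ\bX+\bX)F=\partial\beta(F)-\beta(\bZ F)-\bw(F)W.
\end{equation*}
The left side lies in $\cL$. Applying $\varepsilon$ gives \eqref{4.2}, and
substituting \eqref{4.2} back gives \eqref{4.3}.
\end{proof}

\begin{proposition}\label{finite}
The space $E$ is finite-dimensional, and no proper subspace containing $\bv$ is
invariant under both $\bX$ and $\bZ$. The symbol of $F\in E$ is
\begin{equation}\label{4.5}
F(y,z)=\bw\,(zI-\bZ)^{-1}(yI-\bX)^{-1}F.
\end{equation}
\end{proposition}

\begin{proof}
Call a subspace of $E$ \emph{stable} if it is finite-dimensional, contains
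$\bv$, and is invariant under $\bX$ and $\bZ$. Every finite subset of $E$ lies
in a stable subspace. Indeed, by local finiteness it lies, along with $\bv$, in
a finite-dimensional $\bX$-invariant subspace $U_0$, and
$U=\sum_{k\geq0}\bZ^kU_0$ is finite-dimensional. By \eqref{4.3},
\begin{equation*}
\bX\bZ^{k+1}U_0\subset(\bZ-I)\bX\bZ^kU_0+\C\bv,
\end{equation*}
so $\bX\bZ^kU_0\subset U$ for all $k$ by induction, and $U$ is stable.

On any stable subspace $U$ the injective map $\bX$ is invertible. Taking the
trace of $\bX\bZ\bX^{-1}-\bZ+I$ on $U$, we get from \eqref{4.3}
\begin{equation*}
\dim U=\bw(\bX^{-1}\bv).
\end{equation*}
The right side does not depend on $U$, since $\bv$ has only one preimage in $E$.
So a stable subspace cannot be enlarged, and it must be all of $E$.

For generic $(y,z)$, consider the linear forms $\mathrm{ev}(F)=F(y,z)$ and
$\beta_z(F)=\beta(F)(z)$ on $E$. The definition of $\bX$ says that
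$\mathrm{ev}\circ(yI-\bX)=\beta_z$, and \eqref{4.2} says that
$\beta_z\circ(zI-\bZ)=\bw$. This is \eqref{4.5}.
\end{proof}

Thus every admissible operator gives a trigonometric Calogero-Moser pair
$(\bX,\bZ)$. We now check that every pair arises in this way.

\begin{proposition}\label{converse}
Let $(X,Z,v,w)$ satisfy \eqref{2.2}, with $X\in GL(N,\C)$. For $u\in\C^N$, let
$F_u\in\cL$ be the operator with symbol $w(zI-Z)^{-1}(yI-X)^{-1}u$. Then
$W=1-F_v$ is admissible, and $u\mapsto F_u$ is an isomorphism from $\C^N$ to
$E_W$ which carries $(X,Z)$ to $(\bX,\bZ)$.
\end{proposition}

\begin{proof}
Put $S=(yI-X)^{-1}$, a matrix with entries in $A$. By \eqref{2.2}, we have
$SZ-ZS=SvwS-XS^2$, while $y\,\partial S/\partial y=-S-XS^2$. Hence
\begin{equation*}
SX=yS-I,\qquad SZ=(Z+I)S+y\frac{\partial S}{\partial y}+SvwS.
\end{equation*}
Multiply these identities by $w(zI-Z)^{-1}$ on the left and by $u$ on the right.
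Since $\alpha(F_u)=wSu$, and $\partial F_u$ has symbol
$(z+y\,\partial/\partial y)F_u(y,z)$, the result is
\begin{equation}\label{4.6}
F_{Xu}=yF_u-\beta(F_u),\qquad F_{Zu}=(\partial+1)F_u-\alpha(F_u)W.
\end{equation}
For $G_u=F_uW^{-1}$, the second equation gives $(\partial+1)G_u-G_{Zu}\in A$. As
$u$ runs over the standard basis, this is a linear system for the $G_u$ with
matrix $(\partial+1)I-Z^t$, whose inverse has entries in $B$. So $G_u\in\cR$ for
all $u$. In particular $W^{-1}=1+G_v\in1+\cR$. Therefore $W$ is admissible,
$F_u\in E_W$, and by \eqref{4.6} the map $u\mapsto F_u$ carries $(X,Z)$ to
$(\bX,\bZ)$.

Its image is invariant and contains $F_v=\bv$, so it is onto by Proposition
\ref{finite}. Its kernel is invariant under $X$ and $Z$, and is annihilated by
$w$, because $wu=\bw(F_u)$. On the kernel we thus have $XZX^{-1}-Z+I=0$, and
taking the trace shows that the kernel is zero.
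\end{proof}

\begin{theorem}\label{main}
Formula \eqref{1.2} defines a bijection from $\bigsqcup_{N\geq0}C_N^{trig}$ to
the set of tau-functions of spaces $V\in Gr^{trig}$, taken up to constant
factors, and hence to $Gr^{trig}$. The stationary wave function of $V$ is
\eqref{1.3}. The inverse map sends $V$, with $\psi_V(x,z)=We^{xz}$, to the pair
\eqref{4.1} acting on $E_W=\cL\cap\cR W$.
\end{theorem}

\begin{proof}
Let $(X,Z)$ represent a point of $C_N^{trig}$. Proposition \ref{tau} provides a
space $V\in Gr^{rat}$ satisfying \eqref{1.2} and \eqref{1.3}, which by (a)
depends only on the conjugacy class of the pair. By \eqref{2.3}, we have
$\psi_V(x,z)=We^{xz}$ with $W$ as in Proposition \ref{converse}. This operator
is admissible, so $V\in Gr^{trig}$ by Lemma \ref{adm}.

The map is injective: $\tau_V$ determines $W$ by \eqref{2.1}, and $(X,Z)$ is
conjugate to the pair $(\bX,\bZ)$ on $E_W$ by Proposition \ref{converse}.

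To see that it is onto, let $V\in Gr^{trig}$. By Lemma \ref{adm},
$\psi_V(x,z)=We^{xz}$ with $W$ admissible. By Lemma \ref{shift} and Proposition
\ref{finite}, the pair $(\bX,\bZ)$ defines a point of $C_N^{trig}$, with
$N=\dim E_W$. Taking $F=\bv=1-W$ in \eqref{4.5}, we get
\begin{equation*}
\psi_V(x,z)=e^{xz}\big\{1-\bw(zI-\bZ)^{-1}(e^xI-\bX)^{-1}\bv\big\}.
\end{equation*}
By \eqref{2.3}, the space attached to $(\bX,\bZ)$ has the same stationary wave
function as $V$, so it equals $V$ by (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Bibliography
\end{document}
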